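\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SOL}{\mathsf{Sol}}
\newcommand{\Euc}{\mathsf{Euc}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof that closed geodesics need not exist in compact Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorems of Allout, Belkacem and Zeghib on compact manifolds without closed geodesics. The method also yields a compact Lorentz manifold with neither closed nor weakly closed geodesics.
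\end{abstract}

\maketitle

\section{Introduction}
Every compact Riemannian manifold carries a closed geodesic \cite{LF}. For an indefinite metric, a geodesic can close up in two ways. We say that a non-constant geodesic $c$ \textbf{\textit{returns with factor}} $\lambda$ if, after a shift of the parameter,
\[
c(T)=c(0)\quad\text{and}\quad \dot c(T)=\lambda\,\dot c(0)\qquad\text{for some } T>0.
\]
It is \textbf{\textit{closed}} if $\lambda=1$ and \textbf{\textit{weakly closed}} if $\lambda\neq1$.

Allout, Belkacem and Zeghib \cite{ABZ} discovered that both kinds may be absent. Put $D_s=\diag(e^s,e^{-s})$, and let $R_\theta$ be the rotation of angle $\theta$. Denote by $\SOL$ and $\Euc$ the groups of affine maps of $\R^2$ of the form $\xi\mapsto D_s\xi+b$ and $\xi\mapsto R_\theta\xi+b$ respectively.

\begin{theorem}[{\cite[Theorem 1.1]{ABZ}}]\label{product}
The group $G=\SOL\times\Euc$ has a cocompact lattice $\Gamma$ and a left invariant metric of signature $(2,4)$ for which no geodesic of $\Gamma\backslash G$ is closed or weakly closed.
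\end{theorem}

In Lorentzian signature, Tipler \cite{Tip} obtained closed timelike geodesics on compact spacetimes from a compact Cauchy surface in a covering. Galloway \cite{Gal} found a compact three-dimensional example with no closed causal geodesic, and Suhr \cite{Suh} proved that compact surfaces always have at least two closed geodesics. The general existence problem \cite[Question 9.1.1]{BuM} was settled by the main result of \cite{ABZ}:

\begin{theorem}[{\cite[Theorem 1.2]{ABZ}}]\label{main}
Each of the groups $G=\SL(2,\R)$ and $G=\SOL$ carries a left invariant Lorentzian metric such that, for every cocompact lattice $\Gamma$, no geodesic of $\Gamma\backslash G$ is closed. The weakly closed geodesics of $\Gamma\backslash G$ are null and, up to parameterization, form a countably infinite family.
\end{theorem}

The proof in \cite{ABZ} takes the two groups in turn. For each, it finds the radial solutions of the geodesic equation, constructs an equivariant projection, and determines the phase portrait on the sphere of directions. It concludes with the minimality of the horocycle flow for $\SL(2,\R)$ and with the structure of lattices for $\SOL$.

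We keep the metrics of \cite{ABZ}, up to scale and automorphism. Our observation is that, in suitable bases, \emph{the two groups have the same geodesic equation}:
\[
\dot x=y^2-xz,\qquad \dot y=-yz,\qquad \dot z=z^2 .
\]
Closed geodesics are then handled by integrating two squares, and weakly closed ones by the first integrals $yz$ and $2xz+y^2$. None of the steps listed above is needed. We also check that weakly closed geodesics do exist, a point left implicit in \cite{ABZ}.

The metric Lie algebras that we use belong to one family in Rahmani's classification \cite{Rah}, called $\g_1$ in \cite{Cal}, and the metric on $\SOL$ appears in \cite{DZ}. Excluding periodic solutions by a monotone coordinate is done in \cite{ABZ} for $\Euc$. It is also done for another metric on $\SOL$ by Allout and Chaib \cite{AC}, who obtain a complete example of signature $(2,4)$.

Our argument adapts to give the conclusion of Theorem \ref{product} in Lorentzian signature. To our knowledge this is new.

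\begin{theorem}\label{five}
There is a compact five-dimensional Lorentz manifold in which no geodesic is closed or weakly closed.
\end{theorem}

The remaining theorem of \cite{ABZ}, on the existence of closed geodesics in homogeneous spaces, is independent of these and is not treated here.

\subsubsection*{Organization of the paper}
Section \ref{equation} recalls the geodesic equation. Theorem \ref{main} is proved in Section \ref{both}. Sections \ref{prod} and \ref{dimfive}, which that proof does not use, deal with Theorems \ref{product} and \ref{five}.

\section{Geodesics in a left invariant frame}\label{equation}
Let $G$ be a Lie group with a left invariant metric $\langle\cdot,\cdot\rangle$, let $\Gamma$ be a discrete subgroup, and put $M=\Gamma\backslash G$. Each $X$ in the Lie algebra $\g$ defines a vector field on $M$, with flow $p\mapsto p\exp(tX)$. These fields trivialize $TM$, so the velocity of a curve $c$ is a curve $v(t)$ in $\g$. The following is the Euler--Arnold equation \cite{Arn}.

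\begin{lemma}
The curve $c$ is a geodesic if and only if
\begin{equation}\label{EA}
\frac{d}{dt}\langle v,X\rangle=\langle v,[v,X]\rangle\qquad\text{for all }X\in\g .
\end{equation}
\end{lemma}
\begin{proof}
For $V\in\g$ the function $\langle V,V\rangle$ is constant. Hence $\langle V,\nabla_XV\rangle=0$ and $\langle V,\nabla_VX\rangle=\langle V,[V,X]\rangle$. Taking $V=v(t)$ gives $\frac{d}{dt}\langle \dot c,X\rangle=\langle\nabla_{\dot c}\dot c,X\rangle+\langle v,[v,X]\rangle$.
\end{proof}

If a geodesic $c$ returns with factor $\lambda$, then
\begin{equation}\label{return}
v(T)=\lambda v(0),\qquad T>0,\quad\lambda>0 .
\end{equation}
Indeed, $c(T+s)=c(\lambda s)$. If $\lambda$ were negative, differentiating at $s=T/(\lambda-1)$, where the two parameters agree, would give a zero of $\dot c$.

When \eqref{return} holds with $\lambda\ne1$, \emph{every quadratic form $Q$ which is constant along $v$ vanishes along $v$}, because $Q(v(0))=Q(v(T))=\lambda^2Q(v(0))$.

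\section{One equation for both groups: proof of Theorem \ref{main}}\label{both}

\subsection{The metric}
Both Lie algebras have a basis $E,F,H$ with
\[
[H,E]=E-aF,\qquad [H,F]=-F+aH,\qquad [F,E]=aE .
\]
For $\SOL$, take $a=0$, let $E,F$ generate the translations along the two axes, and let $\exp(sH)=D_s$. For $\SL(2,\R)$, take $a=1$ and
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
F=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
H=\frac12\begin{pmatrix}1&0\\1&-1\end{pmatrix}.
\]
Write $v=xE+yF+zH$ and define the Lorentzian metric by
\[
\langle v,v\rangle=2xz+y^2 .
\]
The products of $v$ with $H,F,E$ are $x,y,z$ respectively, and
\begin{align*}
[v,H]&=-xE+yF+a(xF-yH),\\
[v,F]&=-zF+a(zH-xE),\\
[v,E]&=zE+a(yE-zF).
\end{align*}
The three vectors in parentheses are orthogonal to $v$. So, for both groups, \eqref{EA} reads
\begin{equation}\label{system}
\dot x=y^2-xz,\qquad \dot y=-yz,\qquad \dot z=z^2 .
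\end{equation}

\begin{lemma}\label{ode}
Let $v$ be a solution of \eqref{system} satisfying \eqref{return}. If $\lambda=1$, then $v$ is a constant multiple of $E$. If $\lambda\neq1$, then $v$ takes its values in $\R H$.
\end{lemma}
\begin{proof}
Let $\lambda=1$. Integrating $\dot z=z^2$ over $[0,T]$ gives $z=0$. Integrating $\dot x=y^2$ then gives $y=0$, and $x$ is constant.

Let $\lambda\neq1$. The quadratic forms $yz$ and $2xz+y^2$ are first integrals of \eqref{system}, so they vanish along $v$. Hence $y^3=-2xyz=0$, and then $xz=0$. Thus $x$ is constant, and $x(T)=\lambda x(0)$ gives $x=0$.
\end{proof}

\subsection{Closed geodesics}
From now on $M=\Gamma\backslash G$ is compact. By Lemma \ref{ode}, a closed geodesic is a periodic orbit of $E$. We exclude these by the classical rescaling argument for horocycles, which is valid in any Lie group.

\begin{lemma}\label{short}
If $E\neq0$ and $[W,E]=E$ for some $W\in\g$, then $E$ has no periodic orbit in $M$.
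\end{lemma}
\begin{proof}
We have $\exp(sW)\exp(e^{-s}TE)=\exp(TE)\exp(sW)$. So if $p$ has period $T$, then $p\exp(sW)$ has period $e^{-s}T$ for every $s$. But the periods of a nowhere vanishing field on a compact manifold are bounded away from $0$, as a finite cover by flow boxes shows.
\end{proof}

The lemma applies with $W=H$ in $\SOL$ and with $W=F$ in $\SL(2,\R)$. Therefore \emph{$M$ has no closed geodesic}.

\subsection{Weakly closed geodesics}
By Lemma \ref{ode}, a weakly closed geodesic runs along a periodic orbit of the null field $H$. Conversely, suppose that $p\exp(SH)=p$ with $S>0$. The curve $c(t)=p\exp(-\log(1-t)H)$ has velocity $H/(1-t)$, which solves \eqref{system}. So $c$ is a geodesic, and it returns at time $1-e^{-S}$ with factor $e^S\neq1$.

It only remains to count the periodic orbits of $H$. The answer is a classical case of Anosov's closing lemma (see \cite{KH}), which we verify directly.

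\begin{lemma}
The periodic orbits of $H$ form a countable family with dense union. In particular there are infinitely many.
\end{lemma}
\begin{proof}
For $\SL(2,\R)$, we use a basis of $\R^2$ in which $\exp(sH)=D_{s/2}$.

A point $\Gamma g$ is periodic if and only if $\gamma=g\exp(sH)g^{-1}$ lies in $\Gamma$ for some $s>0$. In $\SOL$, the fixed point of $\gamma$ determines the coset $g\exp(\R H)$. In $\SL(2,\R)$, the expanding and contracting eigenlines of $\gamma$ determine this coset up to sign. As $\Gamma$ is countable, so is the family.

Since $G$ is unimodular, the flow preserves a volume on $M$. By Poincar\'e recurrence, a dense set of points $\Gamma g$ satisfy $\Gamma g\exp(t_nH)\to\Gamma g$ for some $t_n\to+\infty$. For such a point, $g^{-1}\Gamma g$ contains elements $\delta_n=\exp(t_nH)w_n$ with $w_n\to1$. For large $n$ we can write $\delta_n=u_n\exp(s_nH)u_n^{-1}$ with $s_n>0$ and $u_n\to1$:

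$\bullet$ In $\SOL$, we have $\delta_n(\xi)=D_{s_n}(\xi+b_n)$ with $s_n\to+\infty$ and $b_n\to0$. Let $u_n$ be the translation by the fixed point $(D_{-s_n}-I)^{-1}b_n$, which tends to $0$.

$\bullet$ In $\SL(2,\R)$, we have $e^{-t_n/2}\delta_n\to\diag(1,0)$. So $\delta_n$ has a large positive eigenvalue, and an eigenbasis tending to the coordinate basis. Let $u_n$ be the matrix of this eigenbasis, scaled to have determinant $1$.

The points $\Gamma gu_n$ are then periodic and converge to $\Gamma g$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The product example: proof of Theorem \ref{product}}\label{prod}

\subsection{The metric}
The Lie algebra of $\Euc$ has a basis $E',F',H'$, where $E',F'$ generate the translations, $[H',E']=-F'$ and $[H',F']=E'$. As in \cite{ABZ}, give $xE'+yF'+zH'$ the square length $2xz+y^2$. Then \eqref{EA} reads
\begin{equation}\label{euc}
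\dot x=xy-yz,\qquad \dot y=z^2,\qquad \dot z=-yz .
\end{equation}

\begin{lemma}\label{odeeuc}
A solution of \eqref{euc} satisfying \eqref{return} is constant and has $z=0$.
\end{lemma}
\begin{proof}
If $\lambda\neq1$, the first integral $y^2+z^2$ vanishes, and so $\dot x=0$. If $\lambda=1$, integrating $\dot y=z^2$ shows that $z=0$ and that $y$ is constant. Then $x(t)=e^{yt}x(0)$ is monotone with $x(T)=x(0)$, hence constant.
\end{proof}

We give $G=\SOL\times\Euc$ the product metric, of signature $(2,4)$, and regard $G$ as a group of affine maps of $\R^4$.

\subsection{The lattice}
The lattice is of the type used in \cite{ABZ}, where it comes from the Borel--Harish-Chandra and Borel density theorems. An explicit construction over $\Z[\sqrt2]$ is given in \cite{AC}. One well-known Salem polynomial is enough:
\[
P(t)=t^4-t^3-t^2-t+1=\Bigl(t^2-\tfrac{1+\sqrt{13}}2\,t+1\Bigr)\Bigl(t^2-\tfrac{1-\sqrt{13}}2\,t+1\Bigr).
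\]
Its roots are $e^{\pm\tau}$ and $e^{\pm i\theta}$, with $\tau>0$ and $0<\theta<\pi$. So $\varphi=D_\tau\oplus R_\theta$ is conjugate to the companion matrix of $P$, and preserves a lattice $\Lambda\subset\R^4$. Since $\SO(2)$ is compact,
\[
\Gamma=\{\xi\mapsto\varphi^n\xi+b\ :\ n\in\Z,\ b\in\Lambda\}
\]
is a cocompact lattice of $G$. The polynomial $P$ is irreducible modulo $2$, hence over $\Q$. This has two consequences.
\begin{itemize}
\item[(i)] $R_\theta$ has infinite order. Otherwise $P$ would divide some $t^n-1$ with $n\geq1$, although $P(e^\tau)=0$.
\item[(ii)] A $\varphi$-invariant hyperplane meets $\Lambda$ only in $0$. Indeed, the intersection spans a proper invariant subspace of $\Lambda\otimes\Q$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{product}]
Lift a returning geodesic to a geodesic $c$ of $G$. Then $c(T)=\gamma c(0)$ for some $\gamma\in\Gamma$, with linear part $\varphi^n$. The two components $v_1,v_2$ of its velocity solve \eqref{system} and \eqref{euc} respectively, and both satisfy \eqref{return}.

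By Lemma \ref{odeeuc}, the rotation part of $c(t)$ is constant, so $n=0$ by (i). Hence the $H$-coordinate of $v_1$ has integral zero over $[0,T]$. A non-zero solution never vanishes, so $v_1$ cannot be a non-zero solution in $\R H$. By Lemma \ref{ode}, it is a constant multiple of $E$.

Thus $v$ is a non-zero constant in the hyperplane of $\R^4$ spanned by $E,E',F'$. This hyperplane is preserved by the linear part of every element of $G$. So $\gamma=c(0)\exp(Tv)c(0)^{-1}$ is the translation by a non-zero vector of this hyperplane, contradicting (ii).
\end{proof}

\section{A five-dimensional example: proof of Theorem \ref{five}}\label{dimfive}
Let $G=\R^3\rtimes A$, where $A$ is the group of positive diagonal matrices of determinant $1$. Its Lie algebra is spanned by the generators $E,F_1,F_2$ of the translations along the axes, together with
\[
H=\diag(1,-\tfrac12,-\tfrac12),\qquad K=\diag(0,1,-1).
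\]

Embed a totally real cubic field in $\R^3$ by its three real embeddings. Its ring of integers $\mathcal O$ is a lattice in $\R^3$. By Dirichlet's unit theorem, its totally positive units form a lattice $U$ in $A$ (see \cite[Chapter I]{Neu}). This gives the classical cocompact lattice $\Gamma=\mathcal O\rtimes U$ of $G$. An element $u\neq1$ of $U$ is irrational, hence of degree three, so its three conjugates are distinct and differ from $1$. Therefore
\begin{equation}\label{units}
U\cap\exp(\R H)=U\cap\exp(\R K)=\{1\}.
\end{equation}

For $v=xE+y_1F_1+y_2F_2+wK+zH$, put $|y|^2=y_1^2+y_2^2$ and
\[
\langle v,v\rangle=2xz+|y|^2+w^2 .
\]
This metric is Lorentzian. With $X=H$ and $X=E$, equation \eqref{EA} gives
\[
\dot x=\tfrac12|y|^2-xz,\qquad \dot z=z^2 .
\]

\begin{proof}[Proof of Theorem \ref{five}]
Suppose that a geodesic of $\Gamma\backslash G$ returns with factor $\lambda$. The endpoints of a lift differ by an element of $\Gamma$, whose linear part is
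\[
u=\exp\Bigl(\int_0^T(wK+zH)\,dt\Bigr)\in U .
\]

$\bullet$ \textbf{Case $\lambda=1$.} Two integrations give $z=0$ and then $y=0$. So $x$ is constant, and so is $w$, because $w^2=\langle v,v\rangle$. Now $u=\exp(TwK)$, and \eqref{units} forces $w=0$. The geodesic is then a periodic orbit of $E$. As $[H,E]=E$, this contradicts Lemma \ref{short}.

$\bullet$ \textbf{Case $\lambda\neq1$.} Here $\langle v,v\rangle=0$. If $z$ vanishes somewhere, it vanishes identically. Then $y=w=0$ and $v$ is a non-zero constant, which contradicts \eqref{return}. So $z$ has a fixed sign, and
\[
\frac{d}{dt}\Bigl(\frac xz\Bigr)=\frac{\frac12|y|^2-2xz}{z}=\frac{\frac32|y|^2+w^2}{z}.
\]
Since $x/z$ takes the same value at $0$ and $T$, we get $w=0$. Hence $u=\exp(sH)$ with $s=\int_0^Tz\,dt\neq0$, contradicting \eqref{units}.
\end{proof}

\end{document}
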